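\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Conserved charges and curves of genus zero and one]{Conserved charges of long-range magnets and curves of genus zero and one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the possible couplings of a long-range Heisenberg magnet
with a few-body conservation law. Let $H=\sum h_{ij}(i\,j)\in\C S_n$
have long-range couplings. Suppose that $H$ commutes with a combination
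of permutations, each moving at most $k\ll n$ sites, which is not a
polynomial in $H$ and central elements. We prove that, away from at most
$k-2$ sites, either $H$ lies in a Gaudin subalgebra, or
$h_{ij}=f(z_i,z_j)$, where the $z_i$ lie on a curve of genus zero or one
and the only singularity of $f$ is a double pole on the diagonal. No
lattice, symmetry, analytic form of the couplings or Lax pair is
assumed. It follows that the translation invariant long-range magnets
with such a conservation law are exactly those of Haldane--Shastry and
Inozemtsev type.
\end{abstract}
\maketitle

\section{Introduction}
The Kohno--Drinfeld Lie algebra $\mathfrak t_n$ has generators
$t_{ij}=t_{ji}$ and relations
$[t_{ij},t_{kl}]=[t_{ij},t_{ik}+t_{jk}]=0$ for distinct indices.
Transpositions satisfy these relations, and the image in $\C S_n$ of an
element of degree one is the Hamiltonian
\begin{equation}\label{e-H}
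H=\sum_{i<j}h_{ij}\,(i\,j)
\end{equation}
of an isotropic Heisenberg magnet. Aguirre, Felder and Veselov
\cite{AFV} showed that the largest commuting spaces of such
Hamiltonians, the Gaudin subalgebras, are parametrised by
$\bar M_{0,n+1}$. Thus complete families of two-body conservation laws
lead to the models of Gaudin \cite{Gaudin}, to their limits, and to
nothing else.

There are solvable magnets outside this picture: the chains of Haldane
and Shastry \cite{Haldane,Shastry}, of Polychronakos and Frahm
\cite{Polychronakos,Frahm}, of Inozemtsev \cite{Ino1}, and their
analogues of type $BC$ \cite{BPS,BFG}. Their conserved charges involve
three or more sites at a time. This raises the question of which
couplings $h_{ij}$ admit a few-body charge of any order.

Our main result, Theorem \ref{t-main}, says that for long-range magnets
the known forms of the couplings are the only ones. A single nontrivial
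$k$-body charge forces them, away from at most $k-2$ sites, to be
\begin{equation}\label{e-list}
h_{ij}=\frac{c_i-c_j}{z_i-z_j},\qquad
h_{ij}=\frac{B(z_i,z_j)}{(z_i-z_j)^2}\qquad\text{or}\qquad
h_{ij}=\lambda\,\wp(z_i-z_j)+\mu,
\end{equation}
where $B$ is a symmetric polynomial of degree at most two in each
variable. Here the $h_{ij}$ are a priori arbitrary complex numbers, and
long range means only that they do not have too many coincidences. The
list is sharp for the equation satisfied by the leading term of a charge
(Theorem \ref{t-cyclic}). For translation invariant magnets on a
periodic lattice of any dimension we obtain a necessary and sufficient
condition for a charge to exist (Corollary \ref{c-trans}).

The proof has two parts. We first show that the coupling between two
sites is a rational function of data attached to each site separately,
which places the sites on an algebraic variety. We then show that,
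outside the Gaudin case, this function can only have a double pole on
the diagonal of a curve. Such a function exists only in genus zero and
one.

The closest earlier work is that of Inozemtsev, see
\cite[Section 2]{Ino2}. He posed the question for translation invariant
couplings and answered it within a Lax ansatz, which leads to Calogero's
functional equation \cite{Calogero,Krichever}. Chalykh \cite{Chalykh}
constructed commuting charges for the resulting elliptic chain, by a
method that applies to all root systems. For particles in place of
spins, a classification of Weyl group invariant integrable potentials is
due to Oshima and Sekiguchi \cite{OS}; there the potential is an
analytic function from the start. In the negative direction, the test of
Grabowski and Mathieu \cite{GM} and the method of Shiraishi
\cite{Shiraishi} have led to rigorous classifications and to proofs of
the absence of charges \cite{Hokkyo,SS,ST}. Those results concern
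interactions of finite range and spatially local charges. Like them, we
start from the highest terms of the commutator.

We state at once what is not proved. We do not determine the positions
$z_i$ in the last two cases of \eqref{e-list}, except for translation
invariant magnets; in the known examples they are equilibria of
classical Calogero--Moser systems. We give no explicit bound for $n$ in
terms of $k$. Finally, we work in $\C S_n$. This covers invariant
$k$-body charges of $SU(N)$ magnets for $N>k$, but for spin $\frac12$ it
covers only $k\le3$ (Remark \ref{r-spin}).

\section{Classification of long-range Hamiltonians}
Let $H$ be as in \eqref{e-H}, with $n\ge2$ and $h_{ij}=h_{ji}\in\C$. The
indices are called \emph{sites}, and the function
$h_a\colon x\mapsto h_{ax}$ is the \emph{field} of the site $a$.

\begin{defn}
An element of $\C S_n$ is \emph{$k$-body} if it is a linear combination
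of permutations each moving at most $k$ sites. A \emph{charge} is an
element commuting with $H$. It is \emph{trivial} if it lies in the
algebra generated by $H$ and the centre of $\C S_n$.

We say that $H$, or $h$, is \emph{$\eps$-long-range} if for all sites
$a\ne b$ each of the functions $h_a$ and $h_a-h_b$ takes every value at
most $\eps n$ times.
\end{defn}

The last condition implies $n\ge1/\eps$. Generic couplings satisfy it
with $\eps=1/n$.

\begin{exa}
We say that $h$ is of \emph{Gaudin type} if
$h_{ij}=(c_i-c_j)/(z_i-z_j)$ with $c_i,z_i\in\C$ and the $z_i$ distinct.
This means that $H$ lies in the image of the Gaudin subalgebra $G_n(z)$
of \cite{AFV}.
\end{exa}

\begin{exa}\label{ex-CM}
Let $X$ be a smooth projective curve and $f$ a symmetric rational
function on $X\times X$ whose polar divisor is $2\Delta$, twice the
diagonal. We say that $h$ is of \emph{Calogero--Moser type} if
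$h_{ij}=f(z_i,z_j)$ for such a pair $(X,f)$ and distinct points
$z_i\in X$.

The leading coefficient of $f$ along $\Delta$ is a nonzero section of
$T_X^{\otimes2}$, so $X$ has genus zero or one. In genus zero
$f=B(z,z')/(z-z')^2$ as in \eqref{e-list}. In genus one
$f=\lambda\wp(z-z')+\mu$, where $\lambda,\mu$ are holomorphic in $z'$
and hence constant. The cases $B=1$ and $B=zz'$ are the couplings of
Polychronakos--Frahm and of Haldane--Shastry. The coupling
$\wp(u-u')+\wp(u+u')$ of type $BC$ is of genus zero, with $z=\wp(u)$ and
$B(z,z)=4z^3-g_2z-g_3$. If no field is constant, couplings of
Calogero--Moser type are $(4/n)$-long-range.
\end{exa}

\begin{thm}\label{t-main}
For every $k\ge2$ there is $\eps>0$ with the following property. If an
$\eps$-long-range Hamiltonian has a nontrivial $k$-body charge, then
after removing at most $k-2$ sites its couplings are of Gaudin type or
of Calogero--Moser type.
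\end{thm}

This follows from a statement about one linear equation. A \emph{word}
is a sequence of distinct sites. A \emph{cyclic function} of degree $k$
is a function $q$ on words of length $k$ which is invariant under
rotation. Put
\begin{equation}\label{e-d}
dq(x_0,\dots,x_k)=\sum_{i\in\Z/(k+1)}
(h_{x_ix_{i+1}}-h_{x_{i-1}x_i})\,q(x_0,\dots,\hat x_i,\dots,x_k).
\end{equation}
A \emph{solution} is a cyclic function of degree $k\ge2$ with $dq=0$. It
is \emph{trivial} if it is constant, or if $k=2$ and $q=\lambda h+\mu$.
For $k=2$ this is the determinant equation of \cite{Vinberg,AFV}.

\begin{thm}\label{t-cyclic}
For every $k\ge2$ there is $\eps>0$ such that $\eps$-long-range
couplings admitting a nontrivial solution of degree $k$ are of Gaudin
type or of Calogero--Moser type. Conversely, couplings of either type on
$n\ge5$ sites admit a nontrivial solution of degree at most four.
\end{thm}

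\begin{rem}\label{r-spin}
By \eqref{e-top} below, the coefficients of the $k$-cycles in a $k$-body
charge form a solution. If this solution is nontrivial, no sites need be
removed in Theorem \ref{t-main}.

For $N>k$ the action of $\C S_n$ on $(\C^N)^{\otimes n}$ is injective on
$(k+1)$-body elements. Indeed, the coefficient of a permutation of
maximal support is extracted by the trace against a tensor product of
off-diagonal matrix units on that support. By Schur--Weyl duality,
Theorem \ref{t-main} therefore applies to $SU(N)$-invariant $k$-body
charges. For $N=2$ the three-spin part of an invariant three-body
operator $Q$ is $\sum q(x,y,w)\,\vec\sigma_x\cdot(\vec\sigma_y\times
\vec\sigma_w)$ with $q$ alternating. The coefficient of
$(\vec\sigma_a\cdot\vec\sigma_b)(\vec\sigma_x\cdot\vec\sigma_y)$ in
$[H,Q]$ is a nonzero multiple of $dq(a,x,b,y)$, so Theorem
\ref{t-cyclic} applies here too. The same holds for two-body operators.
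\end{rem}

In the remainder of this section we deduce Theorem \ref{t-main} and
prove the converse part of Theorem \ref{t-cyclic}. The direct part
occupies Sections \ref{s-eq} and \ref{s-curve}.

\begin{proof}[Proof of Theorem \ref{t-main}]
Suppose that the conclusion fails. For small $\eps$ the couplings on the
complement of any $k-2$ or fewer sites are $2\eps$-long-range. By
Theorem \ref{t-cyclic} we may assume that on each such complement all
solutions of degree at most $2k$ are trivial. We show by induction on
$l\le k$ that every $l$-body charge $Q=\sum Q(\sigma)\sigma$ is trivial.
For $l\le1$ it is a scalar.

If $\sigma$ moves $l+1$ sites, its coefficient in $[H,Q]$ is
\begin{equation}\label{e-top}
\sum_x(h_{x,\sigma x}-h_{\sigma^{-1}x,x})\,Q(\sigma\smallsetminus x).
\end{equation}
Here $x$ runs over the sites in cycles of length at least three, and
$\sigma\smallsetminus x$ is obtained by deleting $x$ from its cycle.
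Regard the coefficients of the permutations moving exactly $l$ sites as
functions $Q(\sigma_1,\dots,\sigma_s)$ of disjoint cycles of length at
least two. Then \eqref{e-top} says $(d_1+\dots+d_s)Q=0$, where $d_i$ is
\eqref{e-d} acting on the $i$th cycle. The $d_i$ commute, so
$d_1^lQ=(-d_2-\dots-d_s)^lQ$. The first cycle has length greater than
$l$ on the left and at most $l$ on the right. Hence $d_1^lQ=0$.

Fix $\sigma_2,\dots,\sigma_s$ and consider
$q=Q(\cdot,\sigma_2,\dots,\sigma_s)$ on the remaining sites. If
$dq\ne0$, the last nonzero $d^jq$ is a solution of degree at least
three, hence a constant. This is impossible, because the sum of
\eqref{e-d} over all orderings of $x_0,\dots,x_k$ is zero. So $q$ is a
trivial solution. The same is true in each of the $s$ arguments.

Now fix the lengths of the cycles. Choose disjoint reference cycles: one
for each argument of length at least three, and two with different
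couplings for each argument of length two. Replace the $\sigma_i$ by
reference cycles one at a time. This shows that, on tuples disjoint from
the reference cycles, $Q$ is a polynomial of degree at most one in each
of the couplings of those $\sigma_i$ which are transpositions. Two
choices of reference cycles give the same polynomial, as one sees by
evaluating on a third choice disjoint from both. So the formula holds on
all tuples, and the polynomial is symmetric.

The $j$th elementary symmetric polynomial is the part of $H^jC/j!$
moving $l$ sites, where $C$ is the class sum of the given cycle type
with $j$ transpositions omitted. Subtracting a combination of such
trivial charges makes $Q$ an $(l-1)$-body charge.
\end{proof}

\begin{proof}[Proof of the converse in Theorem \ref{t-cyclic}]
In the Gaudin case $G_n(z)$ is an $(n-1)$-dimensional space of solutions
of degree two. In genus one we use the solutions of Inozemtsev
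\cite{Ino2}. The function $\Phi(u)=\sigma(u+\nu)/\sigma(u)\sigma(\nu)$,
built from the Weierstrass $\sigma$-function, satisfies
\cite{Krichever}
\[
\Phi(u+u')(\wp(u)-\wp(u'))=\Phi(u)\Phi'(u')-\Phi'(u)\Phi(u').
\]
For $h_{ij}=\wp(u_i-u_j)$ and the cyclic product
\begin{equation}\label{e-Phi}
\tilde q(u_1,\dots,u_k)=\prod_{i\in\Z/k}\Phi(u_i-u_{i+1}),
\end{equation}
this identity makes the sum \eqref{e-d} telescope. For $k=3$ the
function $\tilde q$ has poles, so it is not constant.

Summing $d\tilde q=0$ over all changes of sign of the variables shows
that $\sum\tilde q(\pm u_1,\dots,\pm u_k)$ is a solution for
$h_{ij}=\wp(u_i-u_j)+\wp(u_i+u_j)$. For $k=4$ it is not constant: on a
general line $u_i=u+tw_i$ it has a pole of order four at $t=0$, coming
from the two terms with equal signs. The polynomial $B$ is determined by
$B(z,z)$ up to a multiple of $(z-z')^2$. So a general function $f$ of
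genus zero is of this form, up to a M\"obius transformation, a factor
and an additive constant.

This proves the claim for general parameters in both genera. It follows
for all parameters, since having a space of solutions of dimension at
least two is a closed condition on $h$.
\end{proof}

\section{The cyclic equation}\label{s-eq}
Throughout, $q$ has degree $k$ and $m=k-1$. We need a version of
\eqref{e-d} for words with two ends. For functions $\alpha,\beta$ of one
site and a function $v$ on words of length $j\ge0$, put
\[
d_{\alpha\beta}v(x_1,\dots,x_{j+1})=\sum_{i=1}^{j+1}
(h_{x_ix_{i+1}}-h_{x_{i-1}x_i})\,v(x_1,\dots,\hat x_i,\dots,x_{j+1}),
\]
where $h_{x_0x_1}$ means $\alpha(x_1)$ and $h_{x_{j+1}x_{j+2}}$ means
$\beta(x_{j+1})$. Let $\partial=d_{00}$, and let a dot denote the
concatenation product of functions on words. Then
$d_{\alpha\beta}v=\partial v-\alpha\cdot v+v\cdot\beta$. We write
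$[g,v]=g\cdot v-v\cdot g$ and
\[
\delta=\beta-\alpha,\qquad A_j=d_{\alpha\beta}^{\,j}1 .
\]

Let $v^*$ be $v$ composed with reversal of words. Let $\tr v$ and
$\Sigma v$ be the sums of $v$ over all rotations and over all
permutations of a word. We call $v$ \emph{primitive} if $\Sigma v=0$.
For disjoint words $u,w$, let $\Sh v(u,w)$ be the sum of $v$ over the
shuffles of $u$ and $w$. On functions of two disjoint words, $d_1$ and
$d_2$ denote operators acting on the first and on the second word.
Finally, for cyclic $q$ and a site $x$, let $\iota_xq$ be the cyclic
function of degree $k-1$ on the other sites obtained by summing $q$ over
all insertions of $x$ into a cyclic word.

\begin{lem}\label{l-id}
\begin{enumerate}
\item $(d_{\alpha\beta}v)^*=-d_{\beta\alpha}v^*$ and $(dq)^*=-dq^*$.
\item $d_{\alpha\alpha}$ is a derivation, and
$\tr d_{\alpha\alpha}=d\tr$.
\item $\iota_xd=d\iota_x$ and $\Sh d_{\alpha\beta}=(d_1+d_2)\Sh$, where
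both $d_1$ and $d_2$ are $d_{\alpha\beta}$. Moreover
$\Sigma A_j=j!\,\delta(x_1)\cdots\delta(x_j)$.
\item On a set of at least $2j+1$ sites where $\delta$ has no zeros,
$d_{\alpha\beta}$ is injective in degree $j$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is clear. For (2), write both $\partial v$ and $dq$ as sums
over pairs of neighbours $x_i,x_{i+1}$. Each term is $h_{x_ix_{i+1}}$
times the difference of the values with $x_i$ and with $x_{i+1}$
deleted. It acts on a single argument, which gives the Leibniz rule.
The cuts of a cyclic word which do not separate $x_i$ from $x_{i+1}$
correspond to all cuts of the shortened word, which gives
$\tr\partial=d\tr$. Also $\tr[\alpha,v]=0$.

For (3), insert a letter $x$ into a given word at all places between two
letters $y$ and $y'$. Since $h$ is symmetric, the coefficients with
which $x$ is deleted telescope to $h_{xy'}-h_{yx}$. Taking for $y,y'$
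the neighbours of $x$ in $u$ or in $w$ gives the formula for $\Sh$.
Taking the two ends gives $\delta(x)$, and the formula for $\Sigma A_j$
follows by induction. In $\iota_xdq$ the terms deleting $x$ telescope to
zero, and the others combine in the same way to $d\iota_xq$.

For (4), let $d_{\alpha\beta}v=0$. Then
$d_2^{j+1}\Sh v=(-d_1)^{j+1}\Sh v$. Comparing the lengths of the first
word shows that both sides vanish. One component of the left side is
$v\otimes A_{j+1}$. Symmetrising in the second word gives $v=0$.
\end{proof}

\begin{lem}\label{l-rigid}
Let $S$ be a set of at least $2k$ sites such that $h_a-h_b$ has no zeros
on $S$ for any distinct $a,b\notin S$. A solution of degree $k$ which
vanishes on all words with at most one letter outside $S$ is zero.
\end{lem}

\begin{proof}
Otherwise take a word with $q\ne0$ for which the set $E$ of letters
outside $S$ is as small as possible. Then $|E|\ge2$, and after a
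rotation the word is $(a,u,b,w)$ with $a,b\in E$ and $u$ in $S$. Keeping
$E,a,b$ fixed, choose it so that $u$ is as long as possible. Consider
$dq=0$ on $(a,u',b,w)$, with $u'$ in $S$ one letter longer than $u$. By
these choices only the terms deleting a letter of $u'$ survive. So
$q(a,\cdot,b,w)$ is killed by $d_{h_ah_b}$ on the sites of $S$ not in
$w$. This contradicts Lemma \ref{l-id}(4).
\end{proof}

For a solution $q$ put $V_a=q(a,\cdot)$. With $\alpha=h_a$ and $V=V_a$,
the equation on the word $(a,x_1,\dots,x_k)$ reads
\begin{equation}\label{e-one}
(\alpha(x_1)-\alpha(x_k))\,q=-d_{\alpha\alpha}V=[\alpha,V]-\partial V .
\end{equation}
The next lemma is the key to the proof. It expresses $h_{ab}$ through
the pairs $(h_a,V_a)$ and $(h_b,V_b)$.

\begin{lem}\label{l-pair}
Let $q$ be a solution, $a\ne b$, $\alpha=h_a$, $\beta=h_b$ and
$v=V_b-V_a$. For disjoint words $u,w$ of length $m$ not containing
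$a,b$,
\begin{equation}\label{e-pair}
h_{ab}\,\bigl(A_m(u)v(w)-v(u)A_m^*(w)\bigr)=N(u,w).
\end{equation}
Here $N$ is a universal expression, linear in the values of $V_a,V_b$
and polynomial in those of $h,\alpha,\beta$, all taken on letters of $u$
and $w$. If $v$ is primitive, then
\begin{equation}\label{e-pair2}
h_{ab}\,\delta(u_1)\cdots\delta(u_m)\,v(w)=N'(u,w)
\end{equation}
for another expression $N'$ of this kind.
\end{lem}

\begin{proof}
Let $r_j(u,w)=q(a,u,b,w)$ for $|u|=j$ and $|w|=m-1-j$, and put
$r_{-1}=r_m=0$. Let $d_1=d_{\alpha\beta}$ act on $u$ and
$d_2=d_{\beta\alpha}$ on $w$. The equation $dq=0$ on $(a,u,b,w)$ with
$|u|=j$ and $|w|=m-j$ is
\[
d_1r_{j-1}+d_2r_j+s_j=0,\qquad 0\le j\le m,
\]
where $s_j$ consists of the terms deleting $a$ or $b$. The coupling
$h_{ab}$ occurs only in $s_0$, as $h_{ab}v(w)$, and in $s_m$, as
$-h_{ab}v(u)$. Apply $(-1)^jd_1^{m-j}d_2^j$ and sum over $j$. All the
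$r_j$ cancel. Since $(-1)^md_{\beta\alpha}^m1=A_m^*$, we get
\eqref{e-pair}. Symmetrising in $u$ gives \eqref{e-pair2}.
\end{proof}

To use \eqref{e-pair2} we must know that $v\ne0$. This will come from
the following lemma.

\begin{lem}\label{l-sym}
Let $g$ be an injective function without zeros on a set of at least $2k$
sites. If $q$ is cyclic and $(g(x_1)-g(x_k))\,q$ equals $[1,V]$ or
$[g,V]$ for some $V$, then $q$ is symmetric.
\end{lem}

\begin{proof}
Here $1$ is the constant function of one site. For a word
$(x_1,\dots,x_k)$ write $g_i=g(x_i)$ and
$V^{i}=V(x_{i+1},\dots,x_{i-1})$, read cyclically. Apply the hypothesis
to all rotations of the word. In the first case $V^i-g_iq$ is
independent of $i$, and we put $z=g$. In the second case $g_i(V^i-q)$ is
independent of $i$, and we put $z=1/g$. In both cases, for $i\ne j$,

\smallskip
$(*)$\quad $(z_i-z_j)\,q$ is a function independent of $x_i$ plus a
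function independent of $x_j$.
\smallskip

\noindent
Property $(*)$ also holds for every function
\[
P=\sum_i\phi_i(x_i)\prod_{j\ne i}(z_i-z_j)^{-1}.
\]
Fix a set $J$ of $k$ sites and $k$ further sites $o_1,\dots,o_k$, and
consider the words with $x_i\in J\cup\{o_i\}$. We can choose the
$\phi_i$ so that $P=q$ whenever $x_i\ne o_i$ for at most one $i$. By
$(*)$, a value with $x_i\ne o_i$ and $x_j\ne o_j$ is determined by the
three values in which one or both letters are replaced by $o_i$, $o_j$.
So $P=q$ on all these words, in particular on all orderings of $J$.
Averaging over rotations makes the $\phi_i$ equal on $J$, and then $P$
is symmetric.
\end{proof}

We now pass to infinitely many sites. A \emph{separated system} is a set
of sites $F\sqcup R$, with $F$ finite and $R$ infinite, and couplings
such that
\begin{equation}\label{e-sep}
h_{ax}\ne h_{bx},\qquad h_{ax}-h_{bx}\ne h_{ay}-h_{by}
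\end{equation}
whenever the sites in the inequality are distinct and not all in $F$.

\begin{prop}\label{p-inf}
If a separated system has a nontrivial solution, then $h|_F$ is of
Gaudin type or of Calogero--Moser type.
\end{prop}

Let us show that this implies Theorem \ref{t-cyclic}. Suppose that for
some $k$ there are counterexamples with $\eps\to0$. By Proposition
\ref{p-local} in the Appendix, each contains a set $F$ of bounded size
on which $h$ is of neither type and $q$ is nontrivial. Add sites to $F$
one at a time so that \eqref{e-sep} holds. Each new inequality excludes
at most $\eps n$ sites, so the number of sites that can be added tends
to infinity. An ultraproduct of these data is a separated system with a
solution, with values in an ultrapower of $\C$. This field is isomorphic
to $\C$. The conditions imposed on $F$ are first order conditions (in
genus one, use a Weierstrass cubic), so they persist. This contradicts
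Proposition \ref{p-inf}.

We begin the proof of the proposition. Replacing $R$ by an infinite
subset and changing $q$, we may assume that $k$ is the least degree of a
nontrivial solution on any $F\sqcup R'$ with $R'\subset R$ infinite.

\begin{lem}\label{l-two}
If $k=2$, then $h$ is of Gaudin type.
\end{lem}

\begin{proof}
Put $P_{xy}=(h_{xy},q(x,y))\in\C^2$. The equation says that
$P_{xy},P_{yw},P_{wx}$ are collinear. Fix $o\in R$. The points $P_{ox}$
have distinct first coordinates. They are not all on one line, since
otherwise $q$ would be trivial. By \eqref{e-sep} the ratios
\[
\theta_{xy}=\frac{h_{xy}-h_{ox}}{h_{xy}-h_{oy}}=\theta_{yx}^{-1}
\]
differ from $0,1,\infty$. By the theorem of Menelaus,
$\theta_{xy}\theta_{yw}\theta_{wx}=1$ if $P_{ox},P_{oy},P_{ow}$ are not
collinear. If they are collinear, the same identity follows from the
three triangles they form with a point $P_{os}$ off their line. Hence
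$\theta_{xy}=z_y/z_x$ with distinct nonzero numbers $z_x$. This is the
Gaudin form, with $c_x=z_xh_{ox}$ and $z_o=c_o=0$.
\end{proof}

\begin{lem}\label{l-prim}
If $k\ge3$, then either $h$ is of Gaudin type or $\Sigma q$ is constant
on the words meeting $R$.
\end{lem}

\begin{proof}
For $x\in R$ the solution $\iota_xq$ is trivial, by minimality of $k$.
Also $\Sigma q(x,\cdot)=\frac{k}{k-1}\Sigma\iota_xq$. If $k\ge4$, this
is a constant, and by symmetry the constant does not depend on $x$.

Let $k=3$. Then $\Sigma q(x,s,s')=\lambda_xh_{ss'}+\mu_x$, so that
\[
\lambda_xh_{ys}+\mu_x=\lambda_yh_{xs}+\mu_y,\qquad x,y\in R .
\]
If one $\lambda_x$ vanishes, then all do by \eqref{e-sep}, and we are
done. Otherwise the $\lambda_x$ are nonzero and distinct, and
$h_{xs}=\lambda_x\phi_s+\psi_x$ for some functions $\phi$ and $\psi$.
Symmetry of $h$ gives $\lambda_x\phi_y-\lambda_y\phi_x=\psi_y-\psi_x$ on
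$R$. Summing over triangles shows that $\phi$ is an affine function of
$\lambda$ on $R$. After absorbing its constant term into $\psi$, the
function $\psi$ is constant. We may subtract this constant from $h$.

Then $h_{xs}=\ell_x\ell_s$ for $x\in R$ and all $s$, where $\ell$ is
injective and has no zeros. Up to a factor and an additive constant,
$\Sigma q(x,s,s')=\ell_xh_{ss'}$. Now $\Sigma q=3(q+q^*)$ is itself a
solution. Its equation on $(x,y,s,s')$ with $x,y\in R$ is
\[
\ell_x\ell_y(\ell_y-\ell_x)(h_{ss'}-\ell_s\ell_{s'})=0 .
\]
So $h_{ss'}=\ell_s\ell_{s'}$ for all sites. This is of Gaudin type, with
$z=1/\ell$ and $c=-\ell$.
\end{proof}

Subtracting a constant, we may assume from now on that $k\ge3$, $q\ne0$
and $\Sigma q=0$ on all words meeting $R$. We next replace $R$ by a
curve.

\begin{lem}\label{l-model}
There are a finite set of sites $S\supset F$, a smooth projective curve
$Y$, and extensions of $h|_S$ and $q|_S$ to $S\sqcup Y$ which are
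rational in the arguments from $Y$ and satisfy $dq=0$, such that:
\begin{enumerate}
\item $h$ is nonconstant on $Y^2$, and the fields $h_s$, $s\in S$, are
nonconstant and distinct on $Y$;
\item the functions $q$ on $Y^k$ and $V_s$ on $Y^m$, $s\in S$, are
primitive and not all zero.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{e-one} and \eqref{e-sep}, $q$ is nonzero on some word meeting
$R$. Let $S$ contain $F$ and this word, with $|S|\ge2k$. Then $q|_S$ is
not symmetric. To $a\in R\smallsetminus S$ attach the point
$\xi_a=(h_a|_S,V_a|_S)$ of a finite-dimensional vector space. Call two
points $(\alpha,V)$ and $(\beta,V')$ \emph{apart} if $\beta-\alpha$ has
no zeros and $V\ne V'$.

Any two of the $\xi_a$ are apart. Indeed, if $V_a=V_b$ on $S$, then
\eqref{e-one} gives $(\delta(x_1)-\delta(x_k))q=[\delta,V_a]$ with
$\delta=h_b-h_a$, and Lemma \ref{l-sym} makes $q|_S$ symmetric.

Let $Y'$ be an irreducible component of positive dimension of the
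Zariski closure of the $\xi_a$. The $\xi_a$ lying in $Y'$ are dense in
it, so $V$ is primitive at every point of $Y'$. Let $Y_j$ be the variety
of extensions of $(h|_S,q|_S)$ to $j$ new sites, with $dq=0$, whose $j$
points $\xi$ lie in $Y'$ and are pairwise apart. The map $Y_j\to(Y')^j$
has dense image. It is injective: \eqref{e-pair2}, with $u,w$ in $S$,
determines the couplings between the new sites, and Lemma \ref{l-rigid}
then determines $q$. In characteristic zero it therefore has a rational
inverse. By uniqueness these inverses are compatible with permuting and
forgetting sites. They define the extension to $S\sqcup Y'$.

Property (1) and primitivity follow from \eqref{e-sep} and density. If
$q$ and all the $V_s$ vanished on $Y'$, then $q|_S=0$ by Lemma
\ref{l-rigid}, applied with $2k$ general points of $Y'$ in the role of
$S$. This gives (2). Finally, take an irreducible curve through
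sufficiently many general points of $Y'$. Our finitely many functions
remain defined on it and retain (1) and (2). Let $Y$ be its smooth
projective model.
\end{proof}

\section{Curves of genus zero and one}\label{s-curve}
In this section functions on words are rational functions on powers of a
smooth projective curve $Y$, and $h$ is symmetric and nonconstant. The
lemmas above apply to general points of $Y$. Orders and limits as $a$
tends to a point of $Y$ refer to Laurent expansions whose coefficients
are rational in the other variables.

\begin{lem}\label{l-rat}
Let $q\ne0$ be cyclic and primitive of degree $k$, and let $V$ be
primitive of degree $m$.
\begin{enumerate}
\item If $g\ne0$ and $[g,V]=0$, then $V=0$.
\item If $g$ is nonconstant, then $(g(x_1)-g(x_k))q$ is neither $[1,V]$
nor $[g,V]$.
\item If \eqref{e-one} holds for $(\alpha,V)$ and for $(\beta,V)$, and
$\beta$ is nonconstant, then $\alpha=\beta$.
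\end{enumerate}
\end{lem}

\begin{proof}
In (1), the function $V/\prod g(x_i)$ takes the same value on
$(x_1,\dots,x_m)$ and on $(x_2,\dots,x_k)$. So it is constant, and $V$
is both symmetric and primitive. Part (2) follows from Lemma
\ref{l-sym}. In (3) we have $(\delta(x_1)-\delta(x_k))q=[\delta,V]$, so
$\delta$ is constant by (2). If $\delta\ne0$, then $V=0$ by (1), which
contradicts \eqref{e-one} for $\beta$.
\end{proof}

\begin{lem}\label{l-inj}
Suppose that $h(a,b)=f(\pi a,\pi b)$, where $\pi\colon Y\to X$ is a
nonconstant map of curves and $f$ has polar divisor $e\Delta$. Let
$p\in X$ and $\alpha=f(p,\pi(\cdot))$. Assume that $p$ is general, or
that $e=2$ and $\alpha$ is nonconstant. Then $D=d_{\alpha\alpha}$ is
injective in every degree $j\ge1$.
\end{lem}

\begin{proof}
Let $a$ tend to a point over $p$, and let $t$ be a local coordinate of
$\pi a$ centred at $p$. Write $h_a=\alpha+t\gamma+O(t^2)$. Then
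$\alpha(a)\to\infty$, and we claim that
\begin{equation}\label{e-rho}
t\,\gamma(a)/\alpha(a)\to\rho>0 .
\end{equation}
Indeed, near $(p,p)$ we have
$f(t,t')=(b_0+b_1(t+t')+\cdots)/(t-t')^e$. If $b_0\ne0$, as is the case
for general $p$, then $\rho=e$. If $e=2$ and $b_0=0$, then $b_1\ne0$
because $\alpha$ must have a pole, and $\rho=3$.

Let $W_0\ne0$ be an element of $\ker D$ of least positive degree $j$.
For $1\le l\le j-1$ we construct $W_l$ of degree $j-l$ such that
\[
DW_l=l\,W_{l-1},\qquad W_{l-1}(a,\cdot)/\alpha(a)\to W_l .
\]
Separating the first letter gives
\[
(DW_l)(a,\cdot)=(h_a(x_1)-\alpha(a))\,W_l+d_{h_a\alpha}W_l(a,\cdot).
\]
Once $W_l$ is constructed, and also for $l=0$, division by $\alpha(a)$
yields
\begin{equation}\label{e-step}
d_{h_a\alpha}\bigl(W_l(a,\cdot)/\alpha(a)\bigr)\to(l+1)W_l .
\end{equation}
If $l<j-1$, then $D$ is injective in degree $j-l-1$. So
$W_l(a,\cdot)/\alpha(a)$ has no pole, and its limit is the required
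$W_{l+1}$.

We reach a nonzero function $W=W_{j-1}$ of one variable. Now
\eqref{e-step} says $(\alpha-h_a)W(a)/\alpha(a)\to jW$. Hence $W$ is a
multiple of $\gamma$, and $\rho=-j$. This contradicts \eqref{e-rho}.
\end{proof}

\begin{prop}\label{p-curve}
If there is a nonzero primitive solution $q$ on $Y$, then
$h(a,b)=f(\pi a,\pi b)$ for a map $\pi\colon Y\to X$ and a pair $(X,f)$
as in Example \ref{ex-CM}.
\end{prop}

\begin{proof}
Cyclic functions of degree two are symmetric, so $m\ge2$. All the $V_a$
are primitive. We locate the poles of $h$ in three steps.

\emph{Step 1: there is no pole along a curve $\{y\}\times Y$.} Otherwise
expand \eqref{e-one} as $a\to y$. Let $\varphi$ be the leading Laurent
coefficient of $h_a$, and let $g$ be its first nonconstant coefficient.
Thus $\varphi$ is a nonzero constant or equals $g$. By \eqref{e-one},
$V_a\ne0$; let $W$ be its leading coefficient. By Lemma \ref{l-rat}(1),
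$[\varphi,W]\ne0$. Since $h_a$ has a pole, this is the leading
coefficient of $[h_a,V_a]-\partial V_a$. Hence
$(g(x_1)-g(x_k))q=[\varphi,W]$, contrary to Lemma \ref{l-rat}(2).

So $h_a\in\C(Y)$ is defined for every $a\in Y$. Let $\C(X)$ be the
subfield generated by these functions, and let $\pi\colon Y\to X$ be the
corresponding map of smooth projective curves. For $a,b$ outside a
finite set we have $h_a=h_b$ if and only if $\pi a=\pi b$. Therefore $h$
descends to a symmetric function $f$ on $X\times X$.

\emph{Step 2: $f$ has a pole only on the diagonal.} Any other polar
curve projects onto both factors, by Step 1. A general point of it lifts
to a pair $(a,b)$ for which $h_a,h_b$ are distinct and nonconstant and
$V_a,V_b$ are finite. Near this pair the right side of \eqref{e-pair2}
is bounded for general $u,w$, while $h_{ab}$ is not. So $V_a=V_b$,
contrary to Lemma \ref{l-rat}(3).

Thus the polar divisor of $f$ is $e\Delta$. Here $e>0$ because $f$ is
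nonconstant, and $e$ is even because $f$ is symmetric.

\emph{Step 3: $e=2$.} Suppose that $e\ge4$. Fix a general point $a$, and
let $b\to a$ with local coordinate $t$. Put $\alpha=h_a$ and write
\[
\beta=h_b=\alpha+t\gamma+O(t^2),\qquad v=V_b-V_a=tv_1+O(t^2).
\]
The function $\gamma$ has a pole, so it is nonconstant. If $v_1=0$,
differentiating \eqref{e-one} gives
$(\gamma(x_1)-\gamma(x_k))q=[\gamma,V_a]$, which Lemma \ref{l-rat}(2)
excludes. So $v_1\ne0$.

By \eqref{e-pair}, $A_m(u)v(w)-v(u)A_m^*(w)=O(t^4)$. Each Taylor
coefficient on the left is a sum of products of a function of $u$ and a
function of $w$, so we may put $u=w$. This gives
\begin{equation}\label{e-cube}
A_m-A_m^*=O(t^3).
\end{equation}
On the other hand, $A_j=t\gamma_j+O(t^2)$ with
$\gamma_j=d_{\alpha\alpha}^{\,j-1}\gamma$. Here $\gamma_j\ne0$ by Lemma
\ref{l-inj}, and $\gamma_j^*=(-1)^{j-1}\gamma_j$ by Lemma \ref{l-id}(1).
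If $m$ is even, then $A_m-A_m^*=2t\gamma_m+O(t^2)$. If $m$ is odd, then
by Lemma \ref{l-id}(3) the component of $\Sh(A_m-A_m^*)$ on words of
lengths $1$ and $m-1$ is
\[
m\,A_1\otimes(A_{m-1}-A_{m-1}^*)
=2m\,t^2\,\gamma\otimes\gamma_{m-1}+O(t^3).
\]
Both contradict \eqref{e-cube}.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{p-inf}]
Take $S$ and $Y$ from Lemma \ref{l-model}. We first find a nonzero
primitive solution on $Y$. If $q\ne0$ on $Y$, we have one. Otherwise
some $W=V_s$ is nonzero on $Y$, and $d_{h_sh_s}W=0$ by \eqref{e-one}. By
Lemma \ref{l-id}(2), the functions $\tr W^j$ are solutions, the power
being taken for concatenation. They are primitive because $W$ is. At the
periodic sequence with general period $(x_1,\dots,x_m)$, the function
$\tr W^j$ is regular and equals
\[
j\sum_{i\in\Z/m}W(x_{i+1},\dots,x_{i+m})^j .
\]
These power sums cannot all vanish. So Proposition \ref{p-curve} applies
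in either case and gives $X$, $f$ and $\pi$.

It remains to place the sites of $S$ on $X$. For $s\in S$ choose a pole
$y_s\in Y$ of $h_s$. Put $z_s=\pi(y_s)$ and
$\alpha_s=f(z_s,\pi(\cdot))$, so that $h_a\to\alpha_s$ as $a\to y_s$.
Suppose that $\alpha_s\ne h_s$. In \eqref{e-pair2} for the pair $(a,s)$,
the coupling has a pole and $\delta$ has a nonzero limit. Hence
$\ord(V_s-V_a)>\min(\ord V_a,0)$, which forces
\begin{equation}\label{e-lim}
V_a\to V_s\qquad\text{as }a\to y_s .
\end{equation}

If $q$ vanished on $Y$, every $V_s$ would vanish: by \eqref{e-lim} when
$\alpha_s\ne h_s$, and by \eqref{e-one} and Lemma \ref{l-inj} when
$\alpha_s=h_s$. This contradicts Lemma \ref{l-model}(2). So $q\ne0$ on
$Y$.

Now $\alpha_s\ne h_s$ is impossible. Indeed, by \eqref{e-lim} both
$(\alpha_s,V_s)$ and $(h_s,V_s)$ would satisfy \eqref{e-one}, contrary
to Lemma \ref{l-rat}(3). Hence $h_s=\alpha_s$ for all $s$, and the $z_s$
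are distinct. Moreover \eqref{e-one} gives $d_{h_ah_a}(V_a-V_s)\to0$, so
\eqref{e-lim} holds in this case too, by Lemma \ref{l-inj}.

Finally, let $s\ne s'$, and let $a\to y_s$ and $b\to y_{s'}$ in
\eqref{e-pair2}. We find that $f(z_s,z_{s'})$ satisfies the same linear
equation as $h_{ss'}$. Its coefficient is nonzero, since
$h_s\ne h_{s'}$ and therefore $V_s\ne V_{s'}$ by Lemma \ref{l-rat}(3).
Thus $h_{ss'}=f(z_s,z_{s'})$ on $S\supset F$.
\end{proof}

This completes the proofs of Theorems \ref{t-main} and \ref{t-cyclic}.

\section{Translation invariant magnets}
Let the sites be the elements of a finite abelian group $G$, and let
$h_{xy}=J(x-y)$ for an even function $J$.

\begin{cor}\label{c-trans}
For every $k\ge3$ there is $\eps>0$ such that an $\eps$-long-range
Hamiltonian of this form has a nontrivial $k$-body charge if and only if
\[
J(x)=\lambda\,\wp(\tau(x))+\mu\qquad\text{or}\qquad
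J(x)=\frac{\lambda}{\sin^2\pi\tau(x)}+\mu ,
\]
where $\lambda\ne0$ and $\tau$ is an injective homomorphism from $G$ to
an elliptic curve or to $\C/\Z$, respectively. In that case it has a
nontrivial three-body charge. If moreover $J$ is real, then $G$ has a
cyclic subgroup of index at most two.
\end{cor}

\begin{proof}
Suppose that there is a nontrivial charge. Any $22$ sites can be
translated away from the sites removed in Theorem \ref{t-main}. By
Proposition \ref{p-local}, $h$ is then of Gaudin or Calogero--Moser type
on all of $G$. By Lemma \ref{l-unique}, the action of $G$ on the sites
extends to the plane or to $(X,f)$.

In the Gaudin case we get a finite group of translations and dilations
of the plane. It has a fixed point, so its orbits are collinear and $h$
is constant. This is excluded.

In genus one, the elements of $G$ acting by translations form a subgroup
of index at most six, and any other automorphism commutes with at most
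four translations. For $n>24$ the whole group therefore acts by
translations, which gives the first formula. In genus zero and for
$n>4$, the group acts in a suitable coordinate by multiplication by the
$n$th roots of unity. Invariance of $f$ makes $B$ homogeneous of degree
two, which gives the second formula.

Conversely, let $q(x,y,w)=\zeta(z_x-z_y)+\zeta(z_y-z_w)+\zeta(z_w-z_x)$,
where $z_x$ is a lift of $\tau(x)$ to $\C$. This is the coefficient of
$\nu^{-2}$ in \eqref{e-Phi} for $k=3$, hence a solution. In the
trigonometric limit replace $\zeta(u)$ by $\pi\cot\pi u$. Let $Q$ be the
combination of $3$-cycles with coefficients $q$; for cyclic $G$ this is
the charge found in \cite{Ino1}. By \eqref{e-top} and parity, $[H,Q]$ is
a combination of transpositions. The coefficient of $(x\,y)$ is
proportional to
\[
\sum_w(h_{xw}-h_{yw})\,q(x,y,w).
\]
This sum changes sign under $w\mapsto x+y-w$, so it is zero. The element
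$Q$ is nonzero, since $q$ has degree two as a function of $z_w$. It is
odd under $\sigma\mapsto\sigma^{-1}$, whereas trivial charges are even.

If $J$ is real and of genus one, apply Lemma \ref{l-unique} to $(X,f)$
and its complex conjugate. We obtain a real structure on $X$ for which
$\tau(G)$ consists of real points. The real points form a group
isomorphic to $S^1$ or to $S^1\times\Z/2$. In the trigonometric case $G$
is cyclic.
\end{proof}

In particular, no real translation invariant $\eps$-long-range
Hamiltonian on $(\Z/L)^r$ with $r\ge2$ has a nontrivial $k$-body charge,
once $\eps$ is small in terms of $k$.

\appendix
\section{Uniqueness of the parameters}
Couplings of Gaudin type are the slopes of the lines joining the points
$(z_i,c_i)$ of the plane. We show that these points, and likewise the
data $(X,f,z_i)$, are determined by the couplings.

\begin{lem}\label{l-unique}
Suppose that there are at least $20$ sites and that no field is
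constant. Two Gaudin presentations of $h$ differ by a unique map
$P\mapsto\lambda P+P_0$ of the plane. Two Calogero--Moser presentations
$(X,f,z_i)$ and $(X',f',z'_i)$ differ by a unique isomorphism.
\end{lem}

\begin{proof}
In the Gaudin case three of the points form a triangle. It is determined
up to such a map by the slopes of its sides. Any other point is
determined by the slopes of the lines joining it to the vertices.

In the second case fix a site $a$. The functions $f(z_a,\cdot)$ and
$f'(z'_a,\cdot)$ are nonconstant of degree at most two. The curve
$f(z_a,z)=f'(z'_a,z')$ in $X\times X'$ has degree at most two over each
factor, so one of its components contains ten of the points
$(z_i,z_i')$. Let $C$ be the normalisation of that component. The
pull-backs of $f$ and $f'$ to $C\times C$ have degree at most four in
each variable. They agree on all pairs of distinct points among the ten,
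so they are equal.

Comparing their poles, we see that the maps from $C$ to $X$ and to $X'$
have the same fibres. They therefore define an isomorphism
$\phi\colon X\to X'$ carrying $f$ to $f'$. For any site $b$, the
functions $f'(\phi z_b,\cdot)$ and $f'(z_b',\cdot)$ agree at nine points
and hence coincide. They are nonconstant, so their poles give
$\phi z_b=z_b'$. Uniqueness holds because an automorphism with five
fixed points is the identity.
\end{proof}

\begin{prop}\label{p-local}
Let $h$ be $\eps$-long-range with $\eps$ sufficiently small. If $h$ is
of Gaudin type on every set of $22$ sites, then it is of Gaudin type.
The same holds for Calogero--Moser type.
\end{prop}

\begin{proof}
Choosing sites one at a time, we find a set $S$ of $20$ sites whose
fields are nonconstant on $S$. Fix a presentation of $h|_S$. By Lemma
\ref{l-unique} it extends to $S\cup\{a,b\}$ for all $a,b$. It suffices
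to show that the point attached to $a$ does not depend on $b$. In the
Gaudin case it is determined by slopes, as above.

In the other case $f(z_a,\cdot)$ has degree at most two, so it is
determined by $h_a|_S$. If it were constant, $h_{ab}$ would equal this
constant for every $b$, which the long-range condition excludes. So it
is nonconstant, and $z_a$ is its only pole.
\end{proof}

\end{document}
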